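\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmt}{Theorem T}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\S{{\mathcal S}}
\def\A{{\mathcal A}}

\title{$L^1$ Ergodic Theorems for Random Averages by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of LaVictoire's $L^1$ ergodic theorem for sparse random averages, both on the integers and on groups of polynomial growth. At each scale we truncate the function twice and apply Chebyshev's inequality, working directly in the dynamical system. The argument needs no Calder\'on--Zygmund decomposition, no transference and no preliminary $L^2$ theorem.
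\end{abstract}

\section{Introduction}

By a dynamical system $(X,\F,m,T)$ we mean a probability space together with a measure-preserving map $T$. Sampling an orbit at the times $n_1<n_2<\cdots$ gives the averages
$$\frac1N\sum_{k=1}^N f(T^{n_k}x),$$
and one would like to know how sparse the times can be before Birkhoff's theorem fails.

\begin{definition}
The sequence $\{n_k\}$ is \emph{universally $L^p$-good} if these averages converge almost everywhere, whatever the system and whatever $f\in L^p(X)$. It has \emph{Banach density $0$} if the largest number of its terms in an interval of length $L$ is $o(L)$.
\end{definition}

For $p>1$, Bourgain \cite{B1,B2} showed that the squares are universally $L^p$-good, and that so are very sparse random sequences. The case $p=1$ behaves differently: Buczolich and Mauldin \cite{BM} proved that the squares are not universally $L^1$-good. The block sequences of Bellow and Losert \cite{BL} are universally $L^1$-good and can grow arbitrarily fast, but they contain long intervals. Examples of Banach density $0$ were found by Buczolich \cite{Bu}, and by Urban and Zienkiewicz \cite{UZ}, who treated $\lfloor k^c\rfloor$ for $c$ just above $1$. LaVictoire \cite{L1,L2} then obtained the following result, which is our subject.

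\begin{theorem}[LaVictoire]\label{main}
Fix $0<\alpha<1/2$, and select each $n\geq1$ independently with probability $n^{-\alpha}$. Almost surely, the selected integers form a universally $L^1$-good sequence.
\end{theorem}

The proof in \cite{L1,L2} establishes a weak $(1,1)$ inequality on the acting group by a scale-dependent Calder\'on--Zygmund decomposition. It then transfers this inequality to $X$ and combines it with a separate convergence theorem in $L^2$. The group version appears also in \cite{LPR}. Krause and Sun \cite{KS} have since proved variational estimates for these averages, Cadilhac, Le Merdy and Zadeh \cite{CLZ} a noncommutative version, and Burstein, Catani and Krause \cite{BCK} the endpoint $\alpha=1/2$. All three papers retain the Calder\'on--Zygmund decomposition and transference.

Our observation is that for $\alpha<1/2$ this apparatus can be dropped. The role of the decomposition is to make the mass of $f$ on each orbit segment of length $N$ be $O(N)$. But the correlation estimate for the selectors has a power of $N$ to spare, so a mass of $N^{1+\epsilon}$ is harmless. By Markov's inequality, a larger mass occurs with probability $O(N^{-\epsilon})$, and this is summable along any geometric sequence of scales. Each scale can therefore be treated by itself, and the Borel--Cantelli lemma gives convergence for every $f\in L^1$ at once.

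The other ingredients are not new. Cutting $f$ off at a height comparable to the number of selected points, and using $L^2$ outside an exceptional set, comes from \cite{UZ} and goes back to Fefferman \cite{F} and Christ \cite{C1}. The correlation estimate of Lemma \ref{random}, with its three-coloring, is LaVictoire's \cite{L1}; we include a proof. The overall plan (positivity, truncation, geometric subsequences) is that of Etemadi's proof of the strong law of large numbers \cite{E}. The closest argument we know without a Calder\'on--Zygmund decomposition is Christ's \cite{C2}. It truncates in height only, and it assumes an optimal $\ell^2$ operator bound, which the standard estimate for random kernels misses by a logarithmic factor.

Section 2 states the theorem for group actions, in the generality of \cite{L1}, and Section 3 proves it. In Section 4 we note that the same proof gives LaVictoire's good sequences of Banach density $0$ and arbitrarily fast growth.

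\section{Random Averages for Group Actions}

A reader interested only in Theorem \ref{main} may take $G=\Z$ throughout; the Remark at the end of this section translates the notation.

Let $G$ be a finitely generated group, with identity $e$, of polynomial growth of degree $d$: its word balls of radius $N$ have $\Theta(N^d)$ elements. Given a finite set $\A\subset G$, let $\S_N$ be the set of products of at most $N$ elements of $\A$, with $\S_0=\{e\}$. Put $\S=\bigcup_N\S_N$ and $\rho(g)=\min\{N:g\in\S_N\}$. As in \cite{L1}, we assume that
\begin{equation}\label{growth}
|\S_N|=\Theta(N^d)\qquad\text{and}\qquad|\S_N\,\Delta\,g\S_N|=o(|\S_N|)\ \text{ for each }g\in\S.
\end{equation}

Fix $0<\alpha<d/2$. Set $\tau_e=1$ and $\tau_g=\rho(g)^{-\alpha}$ for the other $g\in\S$. Let $\{\xi_g\}_{g\in\S}$ be independent $\{0,1\}$-valued variables on a probability space $\Omega$, with $\E\xi_g=\tau_g$. Three quantities will matter:
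$$\beta(N):=\sum_{g\in\S_N}\tau_g,\qquad v(N):=\sum_{g\in\S_N}\tau_g^2,\qquad w(N):=|\S_N\S_N^{-1}\S_N|.$$
They satisfy
\begin{equation}\label{sizes}
\beta(N)=\Theta(N^{d-\alpha}),\qquad 1\leq v(N)=O(N^{d-2\alpha}),\qquad w(N)=O(N^d).
\end{equation}
Indeed, $\tau_g\geq N^{-\alpha}$ on $\S_N$. For $s=\alpha$ or $s=2\alpha$, the sum of $\rho(g)^{-s}$ over $\S_N\setminus\{e\}$ is at most $\sum_{2^i\leq N}2^{-is}|\S_{2^{i+1}}|=O(N^{d-s})$. Finally, $\S_N\S_N^{-1}\S_N$ lies in a ball of radius $O(N)$. Hence, with $\epsilon:=(d/2-\alpha)/3>0$,
\begin{equation}\label{spare}
w(N)\sqrt{v(N)}\leq C_0\,N^{-3\epsilon}\beta(N)^2.
\end{equation}

\begin{definition}
An \emph{action} of $G$ is a family $\{T_g\}$ of measure-preserving maps of a probability space $(X,\F,m)$, with $T_e$ the identity and $T_gT_h=T_{gh}$. For $f\in L^1(X)$, the random average and its mean are
$$A_Nf(x):=\beta(N)^{-1}\sum_{g\in\S_N}\xi_g(\omega)f(T_gx),\qquad \sigma_Nf(x):=\beta(N)^{-1}\sum_{g\in\S_N}\tau_gf(T_gx).$$
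\end{definition}

Only the subgroup generated by $\A$ plays a part, so we now let $G$ denote that subgroup. We write $\bar f$ for the conditional expectation of $f$ on the $G$-invariant sets. The one ergodic theorem we quote is Tempelman's form of Birkhoff's theorem (see \cite[Section 6.4]{K} or \cite{Li}).

\begin{thmt}
Let $F_1\subset F_2\subset\cdots$ be nonempty finite subsets of a countable group $G$. Suppose that $|F_N^{-1}F_N|=O(|F_N|)$, and that $|F_N\,\Delta\,gF_N|=o(|F_N|)$ for each $g\in G$. Then for every action and every $f\in L^1(X)$, we have $|F_N|^{-1}\sum_{g\in F_N}f(T_gx)\to\bar f(x)$ almost everywhere.
\end{thmt}

This applies to $F_N=\S_N$, since $|\S_N^{-1}\S_N|\leq w(N)$ and the elements $g$ satisfying the second condition in (\ref{growth}) form a subgroup. As $\tau_g$ is a nonincreasing function of $\rho(g)$, summation by parts writes $\sigma_Nf$ as a convex combination of the unweighted averages over $\S_0,\dots,\S_N$. The weight of any fixed one of these tends to $0$, because $\beta(N)\to\infty$. Therefore
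\begin{equation}\label{mean}
\sigma_Nf\to\bar f\quad\text{a.e., for every }f\in L^1(X).
\end{equation}

Here is the general theorem, which is Theorem 2.2 of \cite{L1} with the limit identified.

\begin{theorem}\label{group}
Assume (\ref{growth}) and $0<\alpha<d/2$. There is a set $\Omega'\subset\Omega$ of probability $1$ such that, for every $\omega\in\Omega'$, every action and every $f\in L^1(X)$, the averages $A_Nf$ converge to $\bar f$ almost everywhere and in $L^1$.
\end{theorem}

\begin{remark}
For $G=\Z$ and $\A=\{1\}$ we have $\S_N=[0,N]$, $\S_N\S_N^{-1}=[-N,N]$ and $\S_N\S_N^{-1}\S_N=[-N,2N]$, and Theorem T is Birkhoff's theorem. The ratio $A_Nf/A_N1$ is the average of $f(T^nx)$ over the selected $n\in[0,N]$, and the term $n=0$ does not affect its limit. So Theorem \ref{group} gives Theorem \ref{main} for invertible $T$. For general $T$, the stationary process $(f\circ T^n)_{n\geq0}$ extends to a two-sided stationary process, and almost everywhere convergence depends only on its law.
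\end{remark}

\section{Proof of Theorem \ref{group}}

Write $\eta_g:=\xi_g-\tau_g$, and consider the correlations
$$c_N(h):=\sum_{g:\ g,\,hg\in\S_N}\eta_g\eta_{hg},$$
which vanish unless $h\in\S_N\S_N^{-1}$. We begin with a deterministic estimate at a single scale.

\begin{proposition}\label{onescale}
Fix $\omega$ and $N$, and abbreviate $\beta=\beta(N)$, $w=w(N)$. Suppose that
\begin{equation}\label{hyp}
\sum_{g\in\S_N}\xi_g\leq2\beta\qquad\text{and}\qquad|c_N(h)|\leq KN^{-2\epsilon}\frac{\beta^2}{w}\ \text{ for all }h\neq e.
\end{equation}
Then for every action and every nonnegative $f\in L^1(X)$,
$$m\{A_Nf>\sigma_Nf+1\}\leq3\int\min\Big(\beta,\frac{f^2}{\beta}\Big)\,dm+(K+1)N^{-\epsilon}\|f\|_1.$$
\end{proposition}

\begin{proof}
Let $Wf(y):=\sum_{h\in\S_N\S_N^{-1}}f(T_hy)$. Discard the points where $f$ is too high or too concentrated, by setting
$$\varphi:=f\cdot{\mathbf 1}\{f\leq\beta\}\cdot{\mathbf 1}\{Wf\leq N^\epsilon w\}.$$
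There are three exceptional sets:
\begin{align*}
E_1&:=\{x: f(T_gx)>\beta\text{ for some }g\in\S_N\text{ with }\xi_g=1\},\\
E_2&:=\Big\{x:\sum_{k\in\S_N\S_N^{-1}\S_N}f(T_kx)>N^\epsilon w\Big\},\\
E_3&:=\{x:|A_N\varphi(x)-\sigma_N\varphi(x)|>1\}.
\end{align*}
Suppose $x$ lies in none of them. For every $g\in\S_N$ we have $Wf(T_gx)=\sum_{h\in\S_N\S_N^{-1}}f(T_{hg}x)\leq N^\epsilon w$, since $x\notin E_2$. As also $x\notin E_1$, it follows that $\varphi(T_gx)=f(T_gx)$ whenever $g\in\S_N$ and $\xi_g=1$. Thus
$$A_Nf(x)=A_N\varphi(x)\leq\sigma_N\varphi(x)+1\leq\sigma_Nf(x)+1.$$

It remains to measure the three sets. A union bound and Markov's inequality give
$$m(E_1)\leq2\beta\,m\{f>\beta\},\qquad m(E_2)\leq N^{-\epsilon}\|f\|_1.$$
For $E_3$, we use Chebyshev's inequality, expand the square, and substitute $y=T_gx$ in the term indexed by $(g,hg)$:
$$m(E_3)\leq\beta^{-2}\int\Big(\sum_{g\in\S_N}\eta_g\varphi(T_gx)\Big)^2dm(x)=\beta^{-2}\sum_{h\in\S_N\S_N^{-1}}c_N(h)\int\varphi(y)\varphi(T_hy)\,dm(y).$$
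For $h=e$ we have $c_N(e)=\sum_{g\in\S_N}\eta_g^2\leq\sum_{g\in\S_N}(\xi_g+\tau_g)\leq3\beta$. For $h\neq e$ we use (\ref{hyp}) and $0\leq\varphi\leq f$. This yields
$$m(E_3)\leq\frac3\beta\int\varphi^2\,dm+\frac{KN^{-2\epsilon}}{w}\int\varphi\cdot Wf\,dm\leq\frac3\beta\int_{\{f\leq\beta\}}f^2\,dm+KN^{-\epsilon}\|f\|_1,$$
because $Wf\leq N^\epsilon w$ wherever $\varphi\neq0$. Adding the three bounds proves the proposition.
\end{proof}

Next we check that the random selectors satisfy (\ref{hyp}).

\begin{lemma}\label{random}
With probability $1$, we have $A_N1\to1$, and (\ref{hyp}) holds with $K=3C_0$ for all large $N$.
\end{lemma}

\begin{proof}
Let $Y_i$ be finitely many independent variables with $|Y_i|\leq1$, $\E Y_i=0$ and $\sum\E Y_i^2\leq V$, where $V\geq1$. Since $\exp(u)\leq1+u+u^2$ for $|u|\leq1$, we have $\E\exp(\pm V^{-1/2}\sum Y_i)\leq\exp(1)$. Markov's inequality gives the familiar bound
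\begin{equation}\label{tail}
\P\Big(\Big|\sum Y_i\Big|>s\sqrt V\Big)\leq2\exp(1-s).
\end{equation}
Take $Y_g=\eta_g$, $V=\beta(N)$ and $s=\beta(N)^{1/4}$. The resulting probabilities are summable in $N$, so almost surely $|A_N1-1|\leq\beta(N)^{-1/4}$ for all large $N$. This gives $A_N1\to1$ and the first half of (\ref{hyp}).

Now fix $h\neq e$. The terms $Y_g=\eta_g\eta_{hg}$ of $c_N(h)$ have mean $0$ and satisfy $|Y_g|\leq1$. By Cauchy--Schwarz, $\sum\E Y_g^2\leq\sum\tau_g\tau_{hg}\leq v(N)$. Each $Y_g$ shares a selector with at most two other terms, namely $Y_{hg}$ and $Y_{h^{-1}g}$. We can therefore color the terms greedily with three colors, so that terms of the same color involve disjoint pairs of selectors and are independent. Apply (\ref{tail}) to each color with $V=v(N)$ and $s=N^\epsilon$, and sum over the at most $w(N)$ relevant values of $h$:
$$\P\Big(\max_{h\neq e}|c_N(h)|>3N^\epsilon\sqrt{v(N)}\Big)\leq6\,w(N)\exp(1-N^\epsilon).$$
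This too is summable in $N$. The Borel--Cantelli lemma and (\ref{spare}) give the second half of (\ref{hyp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Let $\Omega'$ be the event in Lemma \ref{random}, which involves neither the action nor $f$, and fix $\omega\in\Omega'$. By linearity we may assume $f\geq0$.

Fix $\theta>1$, and let $N_j$ be the largest $N$ with $\beta(N)\leq\theta^j$. We consider only $j\geq j_0$, where $j_0$ is so large that these $N_j$ exist and satisfy (\ref{hyp}). By (\ref{sizes}), $\beta(N_j)\leq\theta^j<\beta(N_j+1)\leq C\beta(N_j)$. Hence $\beta(N_j)=\Theta(\theta^j)$, and $N_j$ grows exponentially. So $\sum_jN_j^{-\epsilon}<\infty$, and for every $t\geq0$,
$$\sum_j\min\Big(\beta(N_j),\frac{t^2}{\beta(N_j)}\Big)\leq\sum_{\theta^j\leq t}\theta^j+Ct^2\sum_{\theta^j>t}\theta^{-j}\leq C_\theta\,t.$$
Applying Proposition \ref{onescale} to $f/\lambda$ and summing over $j$, we obtain
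\begin{equation}\label{summed}
\sum_{j\geq j_0}m\{A_{N_j}f>\sigma_{N_j}f+\lambda\}\leq\frac{C_\theta'}\lambda\|f\|_1\qquad\text{for every }\lambda>0.
\end{equation}
The Borel--Cantelli lemma and (\ref{mean}) now give $\limsup_jA_{N_j}f\leq\bar f$ a.e. If $N_{j-1}<N\leq N_j$, then $\beta(N)>\theta^{j-1}\geq\beta(N_j)/\theta$, and so $A_Nf\leq\theta A_{N_j}f$. Letting $\theta\downarrow1$ along a sequence, we conclude that
\begin{equation}\label{upper}
\limsup_{N\to\infty}A_Nf\leq\bar f\quad\text{a.e., for every nonnegative }f\in L^1(X).
\end{equation}

For the opposite inequality, let $f_M=\min(f,M)$ with $M\in\N$, and apply (\ref{upper}) to $M-f_M$. Since $A_N1\to1$, this gives
$$\liminf_{N\to\infty}A_Nf\geq\liminf_{N\to\infty}A_Nf_M\geq\overline{f_M}\quad\text{a.e.},$$
and $\overline{f_M}\uparrow\bar f$ as $M\to\infty$. Thus $A_Nf\to\bar f$ a.e. Finally, $A_Nf\geq0$ and $\int A_Nf\,dm=(A_N1)\int f\,dm\to\int\bar f\,dm$, so the convergence also holds in $L^1$ by Scheff\'e's lemma.
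\end{proof}

\begin{remark}
The weak $(1,1)$ inequality for $\sup_N|A_Nf|$, on which the proof in \cite{L1} rests, is now a by-product. Take $\theta=2$ in (\ref{summed}), bound $\sup_N\sigma_Nf$ by the maximal ergodic theorem for the sets $\S_N$ (see \cite[Section 6.4]{K}), and use Markov's inequality for the finitely many $N\leq N_{j_0}$.

The spare power in (\ref{spare}) disappears at $\alpha=d/2$. Our argument therefore does not reach the endpoint theorem of \cite{BCK}.
\end{remark}

\section{More General Averaging Sets}

Section 3 used nothing about the sets $\S_N$ and the probabilities $\tau_g$ except that the sets increase, that $v(N)\geq1$, that $\beta(N)$ is comparable to a positive power of $N$, and that (\ref{spare}) and (\ref{mean}) hold. (The polynomial bound on $w(N)$ needed in Lemma \ref{random} follows from (\ref{spare}).) We have thus also proved the following.

\begin{theorem}\label{general}
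Let $\S_1\subset\S_2\subset\cdots$ be finite subsets of a countable group, and let $\xi_g$ be independent selectors with means $\tau_g$. Suppose that $v(1)\geq1$, that $\beta(N)=\Theta(N^\gamma)$ for some $\gamma>0$, that (\ref{spare}) holds for some $\epsilon>0$, and that (\ref{mean}) holds for every action. Then the conclusion of Theorem \ref{group} holds.
\end{theorem}

As an application we recover Theorem 5.5 of \cite{L1}. The construction is the one used there: a random subsequence of a Bellow--Losert block sequence.

\begin{corollary}[LaVictoire]
Given any $F:\N\to\R^+$, some universally $L^1$-good sequence of Banach density $0$ satisfies $n_k\geq F(k)$ for all $k$.
\end{corollary}

\begin{proof}
We may take $F$ nondecreasing. Choose integers $u_0=1$ and $u_j\geq\max(2u_{j-1},F(2u_{j-1}))$. Let $p_1<p_2<\cdots$ list the integers in the blocks $I_j=[u_j,u_j+u_{j-1})$, $j\geq1$, and put $\S_N=\{p_1,\dots,p_N\}$.

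Suppose $p_N\in I_j$. Then $N\leq2u_{j-1}$, so $p_N\geq F(N)$. If $j\geq2$, then also $N\geq u_{j-2}\geq2^{j-2}$. So $\S_N$ is a union of $O(\log N)$ intervals, and it is covered by $[0,2u_{j-2})$, $I_{j-1}$ and $[u_j,p_N]$, each of length at most $2N$. Hence $w(N)=O(N)$, and Theorem T applies to the sets $\S_N$.

Select $p_k$ with probability $k^{-1/3}$. Then $\beta(N)=\Theta(N^{2/3})$ and $v(N)=O(N^{1/3})$, so (\ref{spare}) holds with $\epsilon=1/18$. Summation by parts gives (\ref{mean}) as before. By Theorem \ref{general} and the Remark in Section 2, the selected subsequence $\{n_k\}$ is almost surely universally $L^1$-good, and $n_k\geq p_k\geq F(k)$.

Finally, the probability that at least four of $p_k,\dots,p_{k+L-1}$ are selected is at most $L^4k^{-4/3}$, which is summable in $k$. So almost surely, for every $L$, all but finitely many intervals of $L$ integers contain at most three terms of $\{n_k\}$. This forces the Banach density to be $0$.
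\end{proof}

\end{document}
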